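\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\title{Strongly asymptotically log del Pezzo surfaces:\\
a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Cheltsov--Rubinstein classification of log smooth
strongly asymptotically log del Pezzo surfaces. Irreducible and reducible
boundaries are treated together, and nothing about the genus or the dual graph
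of the boundary is used. The reduction to Picard rank at most two comes from an
elementary property of ruled surfaces. A single numerical criterion then gives
the conditions on the blown-up points and shows that they suffice.
\end{abstract}

\tableofcontents

\section{Introduction}

Asymptotically log Fano pairs are the natural setting for positively curved
K\"ahler edge metrics with small cone angles. In dimension two, work on such
metrics starts from an explicit list of pairs found by Cheltsov and Rubinstein
\cite{CR}. The purpose of this article is to derive that list in a few pages
from textbook facts about surfaces.

\subsection{Asymptotically log del Pezzo surfaces}

A \emph{pair} $(S,C)$ will mean a smooth complex projective surface $S$ with a
simple normal crossing divisor $C=C_1+\dots+C_r$, where $r\ge1$ and the $C_i$
are distinct smooth irreducible curves. For $\beta\in\RR^r$ put
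$$
L=-K_S-C,\qquad
L_\beta=-K_S-\sum_{i=1}^r(1-\beta_i)C_i=L+\sum_{i=1}^r\beta_iC_i .
$$
Maeda \cite{Maeda} determined the pairs for which $L$ is ample. The following
wider class was introduced in \cite[Definition 1.1]{CR}.

\begin{definition}
A pair $(S,C)$ is \emph{strongly asymptotically log del Pezzo} if there is
$\epsilon>0$ such that $L_\beta$ is ample for every $\beta\in(0,\epsilon)^r$.
\end{definition}

\subsection{The classification and its proofs}

We prove the following result, which is \cite[Theorem 1.2]{CR}.

\begin{theorem}[Cheltsov--Rubinstein]\label{thm:main}
The strongly asymptotically log del Pezzo pairs are exactly those described in
Theorem~\ref{thm:list}.
\end{theorem}

We know of two earlier proofs. The original one \cite[\S\S2--4]{CR} separates
$r=1$ from $r\ge2$. It uses Riemann--Roch to find the genus and the dual graph
of $C$. It then bounds the Picard rank of a minimal pair by an induction that
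also contracts $-1$-curves lying in $C$ or disjoint from $C$. Finally it checks
ampleness family by family. The second proof, by Rubinstein \cite{R},
reorganizes the induction according to the three kinds of $-1$-curves, and
replaces the final check by a classification of certain flags. It relies on the
structural lemmas of \cite{CR} about $C$.

Two observations let us omit most of this work.

First, on a rational surface of Picard rank at least three, \emph{any} reduced
divisor $C\neq0$ has positive degree on some negative curve
(Lemma~\ref{lem:negative}). For our pairs, adjunction forces such a curve to be
a $-1$-curve crossing $C$ once (Lemma~\ref{lem:contract}). The bound on the
Picard rank is then immediate, and no other kind of curve is ever contracted.

Second, the quadratic inequality $L_\beta^2>0$ follows formally from the
nefness of $L$ and the linear inequalities $L_\beta.C_i>0$; see
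\eqref{eq:square}. This leads to a criterion free of $\beta$
(Lemma~\ref{lem:criterion}), which settles all the families in three short
cases (Proposition~\ref{prop:verify}).

Several ingredients are borrowed. From \cite{CR} we take the plan of
contracting to a minimal pair, the grouping of the answer by the positivity of
$L$, the proof of rationality, and the elementary transformation that removes
the blow-ups of (I.3A). The part of Lemma~\ref{lem:criterion} that concerns
intersections with curves is in substance in \cite[\S2]{R}, where $L_\beta^2$
is treated separately using the dual graph of $C$. Lemma~\ref{lem:negative} is
related to the use of the three negative curves on a surface of Picard rank
three by Cascini, Martinez-Garcia and Rubinstein
\cite[Proposition 4.1]{CMR}. It serves as an elementary substitute for the cone
theorem, which Nakayama \cite{Nakayama} uses for an analogous reduction of log
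del Pezzo surfaces of index two. No result of these four papers is used in the
proof.

\subsection{Conventions}\label{sec:conventions}

Curves are irreducible and reduced, and a curve $Z$ is \emph{negative} if
$Z^2<0$. We write $\rho(S)$ for the Picard rank and $H$ for a line in $\PP^2$.
On the Hirzebruch surface $\FF_n$, $n\ge0$, we write $F$ for a fiber and $Z_n$
for a section with $Z_n^2=-n$. These classes form a basis of the Picard group,
$-K_{\FF_n}\sim2Z_n+(n+2)F$, and $aZ_n+bF$ is ample exactly when $a>0$ and
$b>na$. On $\FF_0=\PP^1\times\PP^1$ we abbreviate $aZ_0+bF$ to $(a,b)$.

We use the following standard facts about a smooth projective surface $S$.

\begin{enumerate}
\item[(S1)] Adjunction reads $-K_S.Z=Z^2+2-2p_a(Z)$. So a negative curve
satisfies $-K_S.Z\le1$, with equality exactly when it is a $-1$-curve. A
$-1$-curve can be blown down to a smooth point \cite[V.1, V.5]{Har}.

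\item[(S2)] An $\RR$-divisor $D$ is ample if and only if $D^2>0$ and $D.Z>0$
for all curves $Z$ (Nakai--Moishezon). A nef divisor has non-negative square
\cite[Theorems 1.2.23, 2.3.18, 1.4.9]{Laz}.

\item[(S3)] If $A$ is an ample $\QQ$-divisor whose fractional part has simple
normal crossing support, then $h^1(K_S+\lceil A\rceil)=0$ (Kawamata--Viehweg
\cite[\S9.1.C]{Laz}). If $h^1(\mathcal O_S)=h^0(2K_S)=0$, then $S$ is rational
(Castelnuovo \cite[p.~536]{GH}).

\item[(S4)] A rational surface other than $\PP^2$ is obtained from some $\FF_n$
by a sequence of point blow-ups. Blowing up a point of $\FF_1\setminus Z_1$ and
contracting the proper transform of the fiber through it gives $\FF_0$. In
particular, a one-point blow-up of $\FF_0$ is also a one-point blow-up of
$\FF_1$ \cite[Chapter 4, \S3]{GH}.
\end{enumerate}

We call $(S,C)$ a \emph{boundary blow-up} of a pair $(s,c)$ if there is a
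morphism $\pi\colon S\to s$ that blows up $m\ge0$ distinct smooth points of
$c$, and $C$ is the proper transform of $c$. Put $\ell=-K_s-c$. Blowing up a
smooth point of the boundary adds the exceptional curve to the canonical class
and subtracts it from the boundary. Hence
\begin{equation}\label{eq:pullback}
L\sim\pi^*\ell .
\end{equation}

\section{Strongly asymptotically log del Pezzo pairs}

Here is the explicit form of Theorem~\ref{thm:main}. It merges
\cite[Theorems 2.1 and 3.1]{CR} and keeps their labels. A row of
Table~\ref{table} stands for all pairs $(s,c)$ whose boundary components lie in
the indicated classes.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|lllll}
block & type & $s$ & components of $c$ & $\ell$ & blow-ups\\ \hline
(a) & (I.1A)  & $\PP^2$ & $3H$ & $0$ & (I.5.$m$)\\
    & (II.1A) & $\PP^2$ & $2H,\ H$ & $0$ & (II.5A.$m$)\\
    & (III.1) & $\PP^2$ & $H,\ H,\ H$ & $0$ & (III.4.$m$)\\
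    & (I.4A)  & $\FF_0$ & $(2,2)$ & $0$ & ---\\
    & (II.4A) & $\FF_0$ & $(1,1),(1,1)$ & $0$ & ---\\
    & (II.4B) & $\FF_0$ & $(2,1),(0,1)$ & $0$ & (II.8.$m$)\\
    & (III.2) & $\FF_0$ & $(1,1),(0,1),(1,0)$ & $0$ & ---\\
    & (IV)    & $\FF_0$ & $(1,0),(1,0),(0,1),(0,1)$ & $0$ & ---\\ \hline
(b) & (I.3A)  & $\FF_1$ & $2Z_1+2F$ & $F$ & ---\\
    & (I.4B)  & $\FF_0$ & $(2,1)$ & $F$ & (I.9B.$m$)\\
    & (II.2A.$n$) & $\FF_n$ & $Z_n,\ Z_n+nF$ & $2F$ & (II.6A.$n.m$)\\
    & (II.2B.$n$) & $\FF_n$ & $Z_n,\ Z_n+(n+1)F$ & $F$ & (II.6B.$n.m$)\\
    & (II.3)  & $\FF_1$ & $Z_1+F,\ Z_1+F$ & $F$ & (II.7.$m$)\\
    & (III.3.$n$) & $\FF_n$ & $Z_n,\ F,\ Z_n+nF$ & $F$ & (III.5.$n.m$)\\ \hline
(c) & (I.1B)  & $\PP^2$ & $2H$ & $H$ & (I.6B.$m$)\\
    & (I.1C)  & $\PP^2$ & $H$ & $2H$ & (I.6C.$m$)\\
    & (II.1B) & $\PP^2$ & $H,\ H$ & $H$ & (II.5B.$m$)\\
    & (I.2.$n$) & $\FF_n$ & $Z_n$ & $Z_n+(n+2)F$ & (I.7.$n.m$)\\
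    & (I.3B)  & $\FF_1$ & $Z_1+F$ & $Z_1+2F$ & (I.8B.$m$)\\
    & (I.4C)  & $\FF_0$ & $(1,1)$ & $(1,1)$ & (I.9C.$m$)\\
    & (II.2C.$n$) & $\FF_n$ & $Z_n,\ F$ & $Z_n+(n+1)F$ & (II.6C.$n.m$)
\end{tabular}
\caption{The pairs $(s,c)$, with $n\ge0$, and the names of their boundary
blow-ups at $m\ge1$ points.}
\label{table}
\end{table}

\begin{theorem}\label{thm:list}
A pair $(S,C)$ is strongly asymptotically log del Pezzo if and only if either
it appears in Table~\ref{table}, or it is a boundary blow-up named in the last
column and satisfies the condition for its block:
\begin{enumerate}
\item[\rm(a)] $-K_S$ is ample and $C_i^2\ge0$ for all $i$;
\item[\rm(b)] each curve in $|F|$ contains at most one of the blown-up points,
and contains none if it is a component of $c$;
\item[\rm(c)] no condition.
\end{enumerate}
\end{theorem}

\begin{remark}
The numerical bounds stated in \cite{CR} are contained in (a). In (I.5.$m$) we
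have $K_S^2=9-m>0$, so $m\le8$. The inequality $C_i^2\ge0$ allows at most one
point on a line, at most four on a conic or a $(2,1)$-curve, and none on a
$(0,1)$-curve. So $m\le5$, $4$, $3$ in (II.5A.$m$), (II.8.$m$), (III.4.$m$),
respectively. These counts accompany the requirement that $S$ be del Pezzo and
do not replace it. (In the arXiv version of \cite{CR}, the last clause of
(II.5A.$m$) has the conic and the line interchanged.) The second half of (b)
matters only for (III.5.$n.m$).
\end{remark}

In this section we show that only the families named in the table can occur.
Conditions (a)--(c) are treated in Section~\ref{sec:positivity}.

\subsection{Basic properties}

\begin{lemma}\label{lem:criterion}
A pair $(S,C)$ is strongly asymptotically log del Pezzo if and only if $L$ is
nef and every curve $Z$ with $L.Z=0$ satisfies
\begin{equation}\label{eq:star}
-K_S.Z>0,\qquad\text{and}\qquad Z^2\ge0\ \text{ if }Z\subset C .
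\end{equation}
\end{lemma}

\begin{proof}
Suppose $L.Z=0$. Then $L_\beta.Z=\sum\beta_i\,C_i.Z$ is a linear form in
$\beta$. For any $\epsilon>0$, it is positive on $(0,\epsilon)^r$ exactly when
its coefficients are non-negative and have positive sum. The sum is
$C.Z=-K_S.Z$, and $C_i.Z$ can be negative only if $Z=C_i$. So positivity is
equivalent to \eqref{eq:star}. Since a limit of ample classes is nef, this
proves necessity.

Conversely, assume the conditions. Choose $\epsilon$ so that $L_\beta.C_i>0$ on
$(0,\epsilon)^r$ for those $i$ with $L.C_i>0$, and let
$\beta\in(0,\epsilon)^r$. If $Z\not\subset C$ and $L.Z>0$, then
$L_\beta.Z\ge L.Z>0$. Together with the first paragraph, this shows that
$L_\beta$ is positive on every curve. As $L$ is nef,
\begin{equation}\label{eq:square}
L_\beta^2=L^2+\sum_{i=1}^r\beta_i\,L.C_i+\sum_{i=1}^r\beta_i\,L_\beta.C_i>0 .
\end{equation}
Hence $L_\beta$ is ample by (S2).
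\end{proof}

\begin{lemma}\label{lem:rational}
If $(S,C)$ is strongly asymptotically log del Pezzo, then $S$ is rational.
\end{lemma}

\begin{proof}
Take a rational $t\in(0,1)$ such that $A=-K_S-(1-t)C$ is ample. Then
$\lceil A\rceil=-K_S$, so $h^1(\mathcal O_S)=0$ by (S3). Also
$-K_S.A=A^2+(1-t)C.A>0$, so $h^0(2K_S)=0$. Now apply Castelnuovo's criterion.
\end{proof}

The next lemma needs no positivity assumption.

\begin{lemma}\label{lem:negative}
Let $S$ be a rational surface with $\rho(S)\ge3$, and let $C\ne0$ be a reduced
effective divisor on $S$. Then $C.E>0$ for some negative curve $E$.
\end{lemma}

\begin{proof}
By (S4) there is a birational morphism $S\to\FF_n$ with $n\ge1$, and it is not
an isomorphism. So the induced fibration $S\to\PP^1$ has a reducible fiber, and
it has a negative section $Z$, the proper transform of $Z_n$. Every reducible
fiber arises by blowing up points of a curve of square zero, so all its
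components are negative.

If $C$ has positive degree on the fibers, then it has positive degree on some
component of a reducible fiber, and we are done.

Otherwise $C$ is contained in fibers, so $Z\not\subset C$. Let $G$ be a fiber
containing a component of $C$. Since $G\cup Z$ is connected, it has a component
$E\not\subset C$ that meets $C$. Then $C.E>0$. Either $E=Z$, or $E\subset G$
and $G$ is reducible. In both cases $E$ is negative.
\end{proof}

\subsection{Classification}

In this subsection $(S,C)$ is strongly asymptotically log del Pezzo.

\subsubsection{The contraction step}

\begin{lemma}\label{lem:contract}
Let $E$ be a negative curve with $C.E>0$. Then $E$ is a $-1$-curve, and its
contraction exhibits $(S,C)$ as a one-point boundary blow-up of a strongly
asymptotically log del Pezzo pair. Any composition of such contractions also
exhibits $(S,C)$ as a boundary blow-up.
\end{lemma}

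\begin{proof}
By (S1) and the nefness of $L$,
$$
1\ge-K_S.E=L.E+C.E\ge C.E\ge1 .
$$
So $E$ is a $-1$-curve, $C.E=1$ and $L.E=0$. By \eqref{eq:star},
$E\not\subset C$. Thus $E$ meets $C$ transversally at a single smooth point.
Let $\pi\colon S\to s$ contract $E$. Then $(s,c)$ with $c=\pi(C)$ is a pair,
and $\pi(E)$ is a smooth point of $c$. If $D$ is ample, then
$(\pi_*D)^2=D^2+(D.E)^2>0$ and $\pi_*D.z=D.\pi^*z>0$ for every curve
$z\subset s$, so $\pi_*D$ is ample. Taking $D=L_\beta$ proves the first claim.

Now let $\pi$ be a composition of such contractions. Applying
\eqref{eq:pullback} at each step gives $L.Z=0$ for every $\pi$-exceptional
curve $Z$. By \eqref{eq:star} and (S1), each such $Z$ is a $-1$-curve. So no
center lies on an earlier exceptional curve; that is, $\pi$ blows up distinct
points.
\end{proof}

\subsubsection{Minimal pairs}

We call $(S,C)$ \emph{minimal} if $C.E\le0$ for every negative curve $E$. By
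Lemma~\ref{lem:contract} this agrees with the notion used in \cite{CR}.

\begin{lemma}\label{lem:minimal}
If $(S,C)$ is minimal, then it appears in Table~\ref{table}.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:rational} and~\ref{lem:negative}, $S$ is $\PP^2$ or $\FF_n$.

\smallskip\noindent\emph{Case $S=\PP^2$.} Since $L$ is nef, $\deg C\le3$. The
six partitions of $1$, $2$ and $3$ give the six rows with $s=\PP^2$.

\smallskip\noindent\emph{Case $S=\FF_0$.} Since $L$ is nef, after exchanging
the factors we have $C\sim(a,b)$ with $2\ge a\ge b\ge0$. The class of a curve
is $(1,0)$, or $(0,1)$, or has two positive entries. Up to symmetry, the ways
of splitting $(a,b)$ into such classes are:
\begin{center}
\begin{tabular}{c|l}
$(1,0)$ & (I.2.0)\\
$(2,0)$ & (II.2A.0)\\
$(1,1)$ & (I.4C), (II.2C.0)\\
$(2,1)$ & (I.4B), (II.2B.0), (III.3.0)\\
$(2,2)$ & (I.4A), (II.4A), (II.4B), (III.2), (IV).
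\end{tabular}
\end{center}

\noindent\emph{Case $S=\FF_n$, $n\ge1$, $Z_n\not\subset C$.} By minimality $C$
is disjoint from $Z_n$. So $0<L_\beta.Z_n=-K_S.Z_n=2-n$ for small $\beta$, and
$n=1$. Then $C_i\sim d_i(Z_1+F)$ with $d_i\ge1$, and $\sum d_i=2-L.F\le2$.
This gives (I.3B), (I.3A) and (II.3).

\smallskip\noindent\emph{Case $S=\FF_n$, $n\ge1$, $Z_n\subset C$.} Write
$C=Z_n+R$. Then
$$
1-R.F=L.F\ge0,\qquad 2-R.Z_n=L.Z_n>0,
$$
where the second inequality is strict by \eqref{eq:star}. Hence $R.F\le1$ and
$R.Z_n\le1$. A component $D$ of $R$ has class $(D.F)(Z_n+nF)+(D.Z_n)F$, and
both coefficients are non-negative integers. So $R$ is zero, or a single curve
of class $F$, $Z_n+nF$ or $Z_n+(n+1)F$, or the sum of two curves of classes $F$
and $Z_n+nF$. These are (I.2.$n$), (II.2C.$n$), (II.2A.$n$), (II.2B.$n$) and
(III.3.$n$), respectively.
\end{proof}

\subsubsection{Choosing the minimal pair}

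\begin{prop}\label{prop:families}
The pair $(S,C)$ either appears in Table~\ref{table} or is a boundary blow-up
named in its last column.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:contract} as long as possible. The Picard rank drops each
time, so $(S,C)$ is a boundary blow-up of a minimal pair $(s,c)$ at points
$P_1,\dots,P_m$. By Lemma~\ref{lem:minimal}, $(s,c)$ is in the table. We are
done unless $m\ge1$ and its row ends in a dash. In that case contract only the
curves over $P_2,\dots,P_m$. This gives the boundary blow-up $(S',C')$ of
$(s,c)$ at $P_1$, and we continue from there in a different way.

Suppose $s=\FF_0$ and $\ell\sim0$. The two rulings through $P_1$ become
disjoint $-1$-curves on $S'$, and $C'\sim-K_{S'}$ has degree one on each.
Contracting both by Lemma~\ref{lem:contract}, we reach $\PP^2$. No row with
$s=\PP^2$ ends in a dash.

The remaining row is (I.3A). Here $c\cap Z_1=\emptyset$, so $P_1\notin Z_1$.
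The fiber through $P_1$ becomes a $-1$-curve on which $C'$ has degree $2-1=1$.
Contracting it by Lemma~\ref{lem:contract}, we reach $\FF_0$ by (S4). The new
boundary is irreducible, and by \eqref{eq:pullback} the new $\ell$ is again the
class of a fiber. So the new pair is (I.4B), and $(S,C)$ is of type (I.9B.$m$).
\end{proof}

\section{Positivity of the logarithmic anticanonical class}
\label{sec:positivity}

\subsection{Verifying the list}

\begin{prop}\label{prop:verify}
Let $(S,C)$ be a boundary blow-up at $m\ge0$ points of a pair $(s,c)$ in
Table~\ref{table}. Then $(S,C)$ is strongly asymptotically log del Pezzo if and
only if it satisfies the condition of Theorem~\ref{thm:list} for the block of
$(s,c)$.
\end{prop}

\begin{proof}
In every row $\ell$ is nef, so $L\sim\pi^*\ell$ is nef. The $\pi$-exceptional
curves satisfy \eqref{eq:star}, because they are $-1$-curves not contained in
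$C$. By Lemma~\ref{lem:criterion}, it remains to test \eqref{eq:star} on the
proper transforms $Z$ of the curves $z\subset s$ with $\ell.z=0$.

(a) Here $L\sim0$. If $-K_S$ is ample and all $C_i^2\ge0$, then \eqref{eq:star}
holds for every curve. Conversely, if the pair is strongly asymptotically log
del Pezzo, then $L_{(t,\dots,t)}\sim_{\RR}-tK_S$ is ample for small $t>0$, and
$C_i^2\ge0$ by \eqref{eq:star}.

(b) Here the curves $z$ are the members of $|F|$. If $z$ contains $j$ of the
points, then $-K_S.Z=2-j$ and $Z^2=-j$. So \eqref{eq:star} says that $j\le1$,
and that $j=0$ if $z\subset c$.

(c) Here $\ell$ is ample, so there is nothing to test.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:list}]
For $m=0$ conditions (a)--(c) hold automatically, since $\PP^2$ and $\FF_0$ are
del Pezzo surfaces without negative curves. So by
Proposition~\ref{prop:verify} every listed pair is strongly asymptotically log
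del Pezzo. Conversely, a strongly asymptotically log del Pezzo pair belongs to
one of the named families by Proposition~\ref{prop:families}, and it satisfies
the corresponding condition by Proposition~\ref{prop:verify}.
\end{proof}

\subsection{The four positivity classes}

Corollary 1.3 and Theorem 1.4 of \cite{CR} can now be read off from the table
and \eqref{eq:pullback}.

\begin{corollary}
A strongly asymptotically log del Pezzo pair has at most four boundary
components. It lies in exactly one of the following classes:
\begin{itemize}
\item[$(\aleph)$] block {\rm(a)}, where $L\sim0$;
\item[$(\beth)$] block {\rm(b)}, where $L\not\sim0$ and $L^2=0$;
\item[$(\gimel)$] block {\rm(c)} with $m\ge1$, where $L$ is big but not ample;
\item[$(\daleth)$] block {\rm(c)} with $m=0$, where $L$ is ample.
\end{itemize}
\end{corollary}

\begin{thebibliography}{9}

\bibitem{CMR}
P.~Cascini, J.~Martinez-Garcia, Y.A.~Rubinstein, \emph{On the body of ample
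angles of asymptotically log Fano varieties}, Rend. Circ. Mat. Palermo (2)
\textbf{72} (2023), 773--790; arXiv:2007.15595.

\bibitem{CR}
I.A.~Cheltsov, Y.A.~Rubinstein, \emph{Asymptotically log Fano varieties},
Adv. Math. \textbf{285} (2015), 1241--1300; arXiv:1308.2503.

\bibitem{GH}
P.~Griffiths, J.~Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem{Har}
R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry}, I, II, Springer, 2004.

\bibitem{Maeda}
H.~Maeda, \emph{Classification of logarithmic Fano threefolds},
Compositio Math. \textbf{57} (1986), 81--125.

\bibitem{Nakayama}
N.~Nakayama, \emph{Classification of log del Pezzo surfaces of index two},
J. Math. Sci. Univ. Tokyo \textbf{14} (2007), 293--498.

\bibitem{R}
Y.A.~Rubinstein, \emph{Classification of strongly asymptotically log del Pezzo
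flags and surfaces}, arXiv:2006.16369.

\end{thebibliography}
\end{document}
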